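\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\pt}[1]{\medskip\noindent{\bf #1.}}

\title{A SHORT PROOF OF THE FACTORIZATION THEOREM FOR SOLVABLE
REPRESENTATIONS OF K\"AHLER GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brudnyi proved that, on a fixed finite abelian covering of a compact
K\"ahler manifold, every deformation of a diagonal representation of the
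fundamental group kills the loops that become null-homotopic in the
normalized Albanese image. We give a short proof, which compares the two
pull-backs of a flat connection to the fibre square of the Albanese map.
The proof also shows that the normalization is unnecessary.
\end{abstract}

\section{Introduction.}

\pt{1.1} Let $M$ be a compact K\"ahler manifold and $\Gamma=\pi_1(M)$.
The representations of $\Gamma$ in $GL_n(\C)$ form an affine algebraic
set. For a point $\rho$ of this set, $X_\rho$ denotes the union of the
irreducible components passing through $\rho$. For $m\geq 1$ let
$M_m\to M$ be the Galois covering with the finite abelian group
$H_1(M,\Z)/mH_1(M,\Z)$. A character $\chi:\Gamma\to\C^*$ is trivial on
$\pi_1(M_m)$ exactly when $\chi^m=1$.

\begin{Th}\label{main}
There is an integer $m$, depending only on $M$, with the following
property. Let $N=M_m$, let $Y$ be the image of the Albanese map
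$\alpha:N\to\Alb(N)$, and put
$$
K=\Ker\bigl(\alpha_*:\pi_1(N)\to\pi_1(Y)\bigr).
$$
Then $K\subset\Ker(\xi)$ for every $n$, every diagonal representation
$\rho:\Gamma\to GL_n(\C)$ and every $\xi\in X_\rho$.
\end{Th}

Brudnyi's factorization theorem [Br, Th.~1.1] is this statement with $Y$
replaced by its normalization $N_a$. Since $N\to Y$ factors through
$N_a$, his kernel is contained in $K$. So Theorem \ref{main} implies his
theorem.

\begin{Rem}\label{triv}
{\rm For the trivial representation $\rho$ the proof works with $m=1$.}
\end{Rem}

\begin{Ex}\label{tri}
{\rm The theorem covers all upper triangular representations
$\xi=(\xi_{ij})$, as in [Br, Ex.~1.3]. Indeed, the representations
$(z^{j-i}\xi_{ij})$, $z\in\C$, form an irreducible family joining $\xi$
to its diagonal part.}
\end{Ex}

\pt{1.2} Let $G_s\subset\Gamma$ be the intersection of the kernels of all
upper triangular representations, and let $M_s\to M$ be the corresponding
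covering. For completeness we include the main application of the
theorem, [Br, Th.~1.7].

\begin{Cor}\label{convex}
The manifold $M_s$ is holomorphically convex.
\end{Cor}

\pt{1.3} The proof in [Br] reduces the theorem to triangular
representations and describes these by a separate classification of flat
connections. It settles rank two by a study of fibred manifolds and a
division into four cases. It then constructs a second flat connection on
a desingularization of $N_a$, and finally shows that this connection is
trivial along the fibres of the desingularization.

Related results address one or the other of the last two stages. Campana
compared the nilpotent quotients of $\Gamma$ with those of a smooth model
of the Albanese image [C1], and went on to solvable quotients [C2], [C3].
In [C3] the comparison is with the Stein factorization of the Albanese
map, and the passage to the image itself is raised as a question.
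Triviality along contracted subvarieties was proved in the unipotent case
by Katzarkov [K], using mixed Hodge theory. Recent arguments of this kind
based on the $\partial\bar\partial$-lemma are in [CDHP] and
[L, Th.~2.6].

We do no analysis on $Y$ or on any model of it. A flat connection on $N$
comes from $Y$ once its two pull-backs to $N\times_YN$ agree (Lemma
\ref{descent}). In a suitable gauge, this follows from the agreement of
the two pull-backs on $H^1$ (Lemma \ref{compare}). This one comparison
handles the contracted subvarieties, the finite part of the Albanese map
and the singularities of $Y$. It applies directly to deformations, so no
reduction to triangular matrices is needed. What remains is a statement
about $H^1$ with coefficients in a character (Lemma \ref{rankone}).

Several ingredients are borrowed. The gauge of Lemma \ref{gauge} belongs
to the deformation theory of Goldman--Millson [GM] and Simpson [S1], and
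versions of it appear in [Br], [CDHP] and [L]. The argument closest to
ours is the proof of [L, Th.~2.6], which pulls such a connection back
along one map from a resolved subvariety. Our contribution is to compare
two maps and to apply this to the fibre square. Lemma \ref{descent} is a
case of the classical proper descent of local systems, which we prove
directly. Proposition \ref{fibration} is essentially [Br, Prop.~3.6]. We
keep the use of Kronecker's theorem from there, and shorten the rest by a
wedge-product argument going back to Beauville [Be].

Apart from textbook facts and resolution of singularities, the proof of
Theorem \ref{main} quotes two results. One is the
$\partial\bar\partial$-lemma for flat line bundles, stated in Section
2.1. The other is the Beauville--Simpson--Campana theorem on characters,
stated in Section 4.1, which [Br] quotes in the same form. No result of
[Br] is used.

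\section{Flat Connections and Their Descent.}

\pt{2.1} Let $(L,D)$ be a flat line bundle on a compact K\"ahler
manifold. There is a unique decomposition $D=\nabla+\theta+\bar\theta$
with $\nabla$ a flat unitary connection and $\theta$ a holomorphic
1-form. Namely, $\theta+\bar\theta$ is the real harmonic form whose
periods are, up to sign, the logarithms of the moduli of the monodromy.
Thus $\theta=0$ exactly when the monodromy is unitary. Put
$$
D'=\nabla^{1,0}+\bar\theta,\qquad D''=\nabla^{0,1}+\theta .
$$
Then $D=D'+D''$, all three operators have square zero, and $DD''=-D''D$.
On direct sums of flat line bundles we define them summand by summand.

The form $\theta$ is compatible with holomorphic pull-backs and is
additive under tensor products. Hence $D''$ commutes with holomorphic
pull-backs, and for a direct sum $E$ of flat line bundles it satisfies
the Leibniz rule on $\End(E)$-valued forms.

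The operators $D',D''$ obey the K\"ahler identities, and therefore the
$\partial\bar\partial$-lemma [S1, Lemma 2.1]. On smooth forms with values
in a direct sum of flat line bundles it reads
\begin{equation}\label{two}
\Ker D\cap\Ker D''\cap(\Img D+\Img D'')=\Img DD''.
\end{equation}
In particular, {\em a 1-form belonging to the left side is zero}.

\pt{2.2} Let $\rho:\Gamma\to GL_n(\C)$ be diagonal and let $(E,D)$ be the
associated direct sum of flat line bundles on $M$. Fix $k\geq0$ and put
$\Lambda=\C[t]/(t^{k+1})$.

\begin{Lm}\label{gauge}
Every homomorphism $\Gamma\to GL_n(\Lambda)$ congruent to $\rho$ modulo
$t$ is the monodromy of a flat connection $D+\omega$ on
$E\otimes\Lambda$, where $\omega=\sum_{j=1}^kt^j\omega_j$ and the
$\omega_j$ are $\End(E)$-valued 1-forms with $D''\omega_j=0$.
\end{Lm}

\pf The homomorphism defines a flat bundle $\mathcal E$ of free
$\Lambda$-modules with $\mathcal E/t\mathcal E=E$. A smooth splitting
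$E\to\mathcal E$ extends to a $\Lambda$-linear isomorphism
$E\otimes\Lambda\to\mathcal E$. The connection then takes the form
$D+\omega$, and its flatness means that
\begin{equation}\label{flat}
D\omega_j=-\sum_{0<i<j}\omega_i\wedge\omega_{j-i},\qquad 1\leq j\leq k.
\end{equation}
Suppose that $D''\omega_i=0$ for $i<j$. By (\ref{flat}) and the Leibniz
rule, $D''D\omega_j=0$. So $D''\omega_j$ belongs to the left side of
(\ref{two}), and $D''\omega_j=D''Dv$ for some section $v$ of $\End(E)$.
The gauge transformation $1-t^jv$ leaves $\omega_1,\dots,\omega_{j-1}$
unchanged and replaces $\omega_j$ by $\omega_j-Dv$, which is
$D''$-closed. Induction on $j$ finishes the proof. \fin

Now let $p_1,p_2:P\to M$ be holomorphic maps from a compact K\"ahler
manifold, possibly disconnected. Suppose that the flat bundles $p_1^*E$
and $p_2^*E$ are identified, summand by summand. Then
$\delta=p_1^*-p_2^*$ is defined on $\End(E)$-valued forms and commutes
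with $D$ and $D''$.

\begin{Lm}\label{compare}
If $\delta$ induces the zero map on $H^1(M,\End(E))$, then the form
$\omega$ of Lemma \ref{gauge} satisfies $p_1^*\omega=p_2^*\omega$.
\end{Lm}

\pf Suppose that $\delta\omega_i=0$ for $i<j$. Then $\delta\omega_j$ is
$D$-closed by (\ref{flat}), and it is $D''$-closed because $\omega_j$ is.

On $M$ the form $D\omega_j$ belongs to the left side of (\ref{two}), so
$D\omega_j=DD''u$ for some section $u$. The form $h=\omega_j-D''u$ is
$D$-closed, so $\delta h$ is $D$-exact by hypothesis. Therefore
$$
\delta\omega_j=\delta h+D''\delta u\in\Img D+\Img D''.
$$
Being a 1-form, $\delta\omega_j$ vanishes by (\ref{two}) applied on $P$.
\fin

\pt{2.3} Let $\alpha:N\to A$ be a holomorphic map from a compact K\"ahler
manifold to a complex manifold. Put $Y=\alpha(N)$ and
$$
R=\{(x,x')\in N\times N:\ \alpha(x)=\alpha(x')\}.
$$
Each irreducible component of $R$ can be resolved by blowing up
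$N\times N$ along smooth centres, which preserves the K\"ahler property.
The disjoint union of these resolutions is a compact K\"ahler manifold
$P$ with a holomorphic surjection $(q_1,q_2):P\to R$. As
$\alpha q_1=\alpha q_2$, we have $q_1^*\alpha^*W=q_2^*\alpha^*W$ for
every smooth vector bundle $W$ on $A$.

\begin{Lm}\label{descent}
Let $\mathcal D$ be a flat connection on $\alpha^*W$ with
$q_1^*\mathcal D=q_2^*\mathcal D$. Then its local system is the pull-back
of a local system on $Y$. In particular, its monodromy is trivial on
$\Ker(\pi_1(N)\to\pi_1(Y))$.
\end{Lm}

\pf We regard sections of $\alpha^*W$ as maps into $W$. The maps $P\to R$
and $N\to Y$ are quotient maps, being continuous surjections of compact
Hausdorff spaces. We first note:
\begin{quote}
$(*)$ If $s,s'$ are flat local sections, the pairs $(x,x')\in R$ with
$s(x)=s'(x')$ form an open subset of $R$.
\end{quote}
Indeed, the preimage of this set in $P$ is the locus where two flat local
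sections $q_1^*s$ and $q_2^*s'$ of one flat bundle agree, and that locus
is open.

Fix $y\in Y$ and $w\in W_y$. Near each point of $\alpha^{-1}(y)$ there is
a flat section with value $w$ at that point. By $(*)$ it has the value
$w$ at all nearby points of $\alpha^{-1}(y)$. So there are finitely many
compact sets $Q_i\subset N$ whose interiors cover $\alpha^{-1}(y)$, and
flat sections $s_i$ near $Q_i$ with $s_i=w$ on $Q_i\cap\alpha^{-1}(y)$.

By $(*)$, the pairs $(x,x')\in R\cap(Q_i\times Q_j)$ with
$s_i(x)\neq s_j(x')$ form a compact set. Its image in $Y$ misses $y$.
Choose an open neighbourhood $U$ of $y$ in $Y$ which avoids all these
images and for which the interiors of the $Q_i$ cover $\alpha^{-1}(U)$.
On $\alpha^{-1}(U)$ the $s_i$ glue to a flat section that is constant on
the fibres of $\alpha$. It is therefore the pull-back of a continuous
section of $W|_U$ with value $w$ at $y$.

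Letting $w$ run through a basis of $W_y$ and shrinking $U$, we get a
frame of $W|_U$ whose pull-back is flat. The transition matrices between
such frames are locally constant, because their pull-backs to $N$ are.
They define the required local system on $Y$. \fin

\section{Fibrations over Curves.}

By a {\em fibration} we mean a holomorphic surjection with connected
fibres onto a compact Riemann surface. The flat line bundle of a
character $\chi$ is denoted by $L_\chi$.

\begin{Prop}\label{fibration}
Let $g:V\to B$ be a fibration of a compact K\"ahler manifold. There is an
integer $e\geq1$ such that $g^*:H^1(B,L_\psi)\to H^1(V,g^*L_\psi)$ is
surjective for every character $\psi$ of $\pi_1(B)$ with $\psi^e\neq1$.
\end{Prop}

\pf Put $G=\pi_1(V)$, and let $B^0\subset B$ be the set of regular
values. Over $B^0$ the map $g$ is a fibre bundle, and
$\pi_1(g^{-1}(B^0))\to G$ is onto. Hence the fundamental group of a
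regular fibre has as image a finitely generated normal subgroup
$\Phi\subset G$, independent of the fibre, and $G/\Phi$ is a quotient of
$\pi_1(B^0)$. The kernel of the surjection $G/\Phi\to\pi_1(B)$ is
generated by conjugates of small loops around the critical values. These
loops have finite order in $G/\Phi$: the boundary of a small holomorphic
disc in $V$, meeting a singular fibre only at its centre, projects to a
positive multiple of such a loop.

Let $\chi=g^*\psi$. A class in $H^1(V,L_\chi)$ is given by a cocycle
$c:G\to\C$, where $c(\gamma\gamma')=c(\gamma)+\chi(\gamma)c(\gamma')$. On
$\Ker g_*$ the cocycle is a homomorphism to the torsion-free group $\C$.
So if $c|_\Phi=0$, then $c$ vanishes on $\Ker g_*$ and comes from
$\pi_1(B)$. It therefore suffices to show that the set
$$
S=\{\chi=g^*\psi:\ c|_\Phi\neq0\text{ for some cocycle $c$ belonging to
$\chi$}\}
$$
is finite and consists of torsion characters.

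The cocycle identity gives
$c(\gamma\phi\gamma^{-1})=\chi(\gamma)c(\phi)$ for $\gamma\in G$ and
$\phi\in\Phi$. Thus each $\chi\in S$ is the character of a common
eigenvector of conjugation on the finite-dimensional space
$\Hom(\Phi,\Z)\otimes\C$. Hence $S$ is finite, and its members take
algebraic integer values. Moreover, $S$ is stable under the field
automorphisms of $\C$. By Kronecker's theorem, an algebraic integer whose
conjugates all have modulus 1 is a root of unity. As $G$ is finitely
generated, it remains to show that every $\chi\in S$ is unitary.

Let $\chi=g^*\psi$ be non-unitary. Its form $\theta$ is the pull-back of
a nonzero holomorphic form $\theta_B$ on $B$. Represent a given class by
a $D$-closed 1-form $h$. By (\ref{two}), $D''h=D''Dv$ for some $v$.
Replacing $h$ by $h-Dv$, we get $D''h=D'h=0$. The $(2,0)$-part of $D''h$
and the $(0,2)$-part of $D'h$ give
$$
\theta\wedge h^{1,0}=0,\qquad \bar\theta\wedge h^{0,1}=0 .
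$$
Take a regular fibre $F$ over a point where $\theta_B\neq0$. At each
point of $F$, the forms $h^{1,0}$ and $h^{0,1}$ are multiples of $\theta$
and $\bar\theta$. So $h$ restricts to zero on $F$, and $c|_\Phi=0$. Thus
$\chi\notin S$. \fin

\section{Proof of Theorem \ref{main}.}

\pt{4.1} The following result is due to Beauville [Be], Simpson [S2] and
Campana [C2]. Delzant [D] gave another proof.

\medskip\noindent{\bf Theorem (BSC).} {\em There are finitely many
fibrations $f_i:M\to C_i$ and a finite set $\mathcal T$ of torsion
characters of $\Gamma$ with the following property. If
$H^1(M,L_\chi)\neq0$, then either $\chi\in\mathcal T$, or
$\chi=\tau\cdot f_i^*\psi$ for some $i$, some $\tau\in\mathcal T$ and
some character $\psi$ of $\pi_1(C_i)$.}

\medskip
Choose $l\geq1$ which annihilates the torsion of $H_1(M,\Z)$ and
satisfies $\tau^l=1$ for all $\tau\in\mathcal T$. Put $V=M_l$, and let
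$g_i:V\to B_i$ be the fibration in the Stein factorization of
$V\to M\to C_i$. Choose one integer $e$ for which Proposition
\ref{fibration} holds for all the $g_i$. We set
$$
m=le,\qquad N=M_m,\qquad A=\Alb(N),\qquad Y=\alpha(N).
$$
The covering $r:N\to M$ factors through $V$.

\begin{Lm}\label{rankone}
Let $\chi$ be a character of $\Gamma$.

{\rm (a)} There is a flat line bundle $L'_\chi$ on $A$, unique up to
isomorphism, with $r^*L_\chi=\alpha^*L'_\chi$.

{\rm (b)} $r^*H^1(M,L_\chi)\subset\alpha^*H^1(Y,L'_\chi)$.
\end{Lm}

\pf (a) The map $r_*$ sends $H_1(N,\Z)$ into the torsion-free group
$mH_1(M,\Z)$. So $r^*\chi$ factors uniquely through
$H_1(N,\Z)/\text{torsion}=\pi_1(A)$.

(b) If $\chi^m=1$, then $r^*L_\chi$ is trivial, and the claim follows
from $H^1(N,\C)=\alpha^*H^1(A,\C)$.

Suppose that $\chi^m\neq1$ and $0\neq a\in H^1(M,L_\chi)$. By the BSC
theorem, the restriction of $\chi$ to $\pi_1(V)$ has the form
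$g_i^*\psi$. Here $\psi^e\neq1$, since otherwise $\chi^{el}=1$. By
Proposition \ref{fibration}, the pull-back of $a$ to $V$ is $g_i^*b$ for
some $b\in H^1(B_i,L_\psi)$.

As $\psi\neq1$, the curve $B_i$ has positive genus. It therefore embeds
in its Jacobian $J$, and $L_\psi$ extends to a flat bundle on $J$. By the
universal property of $\alpha$, the composite $N\to V\to B_i\subset J$
equals $\beta\alpha$ for a holomorphic map $\beta:A\to J$. Then
$\beta(Y)=B_i$, and $\beta^*L_\psi=L'_\chi$ by the uniqueness in (a).
Hence $r^*a=\alpha^*(\beta|_Y)^*b$. \fin

\pt{4.2} Let $\rho={\rm diag}(\rho_1,\dots,\rho_n)$, and let $E$ be its
flat bundle. By Lemma \ref{rankone}(a), $r^*E=\alpha^*E'$ with
$E'=\bigoplus L'_{\rho_i}$. Take $P,q_1,q_2$ as in Section 2.3 and put
$p_1=rq_1$, $p_2=rq_2$. The equality $\alpha q_1=\alpha q_2$ identifies
$p_1^*E$ with $p_2^*E$.

Apply Lemma \ref{rankone}(b) to the characters $\rho_i\rho_j^{-1}$. It
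shows that the pull-back to $N$ of any class in $H^1(M,\End(E))$ comes
from $H^1(Y,\End(E'))$. Its two pull-backs to $P$ therefore coincide,
which is the hypothesis of Lemma \ref{compare}.

Consider a homomorphism $\Gamma\to GL_n(\C[t]/(t^{k+1}))$ congruent to
$\rho$ modulo $t$. By Lemmas \ref{gauge} and \ref{compare}, it is the
monodromy of a connection $D+\omega$ with
$p_1^*(D+\omega)=p_2^*(D+\omega)$. Apply Lemma \ref{descent} with
$W=E'\otimes\Lambda$ and $\mathcal D=r^*(D+\omega)$. We conclude that
{\em every such homomorphism is trivial on $K$}. For $k=0$ this says that
$\rho$ is trivial on $K$.

Finally, let $\xi\in X_\rho$, $\xi\neq\rho$. Two points of an irreducible
variety lie on an irreducible curve in it [M, \S6]. Normalizing such a
curve gives a holomorphic family of representations $\xi_z$, parametrized
by a connected Riemann surface, with $\xi_{z_0}=\rho$ and
$\xi_{z_1}=\xi$. Let $t$ be a local coordinate centred at $z_0$. For each
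$k$, the Taylor expansion of $\xi_z$ to order $k$ is a homomorphism of
the kind just considered. So for $\gamma\in K$ the holomorphic function
$z\mapsto\xi_z(\gamma)-1$ vanishes to infinite order at $z_0$. It
vanishes identically, and $\xi(\gamma)=1$. \fin

If $\rho$ is trivial, Lemma \ref{rankone} is needed only for $\chi=1$,
and in that case it holds with $m=1$. This proves Remark \ref{triv}.

\section{Proof of Corollary \ref{convex}.}

We follow the deduction in [Br, Sec.~5]. Characters separate the elements
of the Galois group of $N\to M$, so $G_s\subset\pi_1(N)$. Theorem
\ref{main} and Example \ref{tri} give $K\subset G_s$.

Since $H^1(N,\C)=\bigoplus_{\chi^m=1}H^1(M,L_\chi)$, every homomorphism
$\pi_1(N)\to\C$ is a sum of restrictions of cocycles $c$ of $\Gamma$.
Each such $c$ is an entry of a triangular representation
$\left(\begin{smallmatrix}\chi&c\\0&1\end{smallmatrix}\right)$, and so
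vanishes on $G_s$. Hence $G_s$ has trivial image in $\pi_1(A)$.

Let $\widehat Y\to Y$ be the covering belonging to $\alpha_*(G_s)$. It
covers a connected component of the preimage of $Y$ in the universal
covering of $A$. That component is a closed analytic subset of a vector
space, so it is Stein. A covering of a Stein space is Stein [St], so
$\widehat Y$ is Stein. Because $K\subset G_s$, the manifold $M_s$ is a
connected component of $N\times_Y\widehat Y$. It thus maps properly and
holomorphically to a Stein space, and is holomorphically convex. \fin

\end{document}
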